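\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Regularity without velocity averaging]{Regularity without velocity averaging: a short proof for the stationary linearized Boltzmann equation in a bounded convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Chuang, Hsia, and Su proved that solutions of the incoming boundary value problem for the stationary linearized Boltzmann equation in a bounded convex domain with positively curved boundary have spatial Sobolev regularity of every order below one. We give a short proof of this theorem, by applying an elementary energy estimate to the difference between the solution and its translate. The proof uses no averaging lemma, Fourier transform, Sobolev extension theorem, or curvature assumption.

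\medskip
\noindent\emph{Keywords:} Boltzmann equation; regularity; finite differences; fractional Sobolev spaces
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Spatial regularity for kinetic equations is often obtained from the velocity averaging lemma \cite{agoshkov84,glps88}, which gains half a derivative at a time. In a bounded domain this gain is hard to repeat, because the lemma is a statement about the whole space. Chen, Chuang, Hsia, and Su \cite{cchs22} overcame this obstacle for the stationary linearized Boltzmann equation and reached every order below one. In this article we reach the same orders in one step. We use two observations: the equation is invariant under translations in space, and the intersection of a convex domain with its translate is again convex.

Regularity is measured by the Slobodeckij semi-norm.

\begin{defi}\label{def:sobolev}
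For $0<\sigma<1$ and an open set $\Omega\subset\R^3$, the space $L^2_v(\R^3;H^\sigma_x(\Omega))$ consists of those $f\in L^2(\Omega\times\R^3)$ for which
\begin{equation*}
[f]_\sigma^2:=\int_{\R^3}\int_\Omega\int_\Omega\frac{|f(x,v)-f(y,v)|^2}{|x-y|^{3+2\sigma}}\,dx\,dy\,dv<\infty .
\end{equation*}
\end{defi}

Let $\Omega\subset\R^3$ be a bounded convex domain with $C^1$ boundary and outward unit normal $n$. The problem under study is
\begin{equation}\label{eq:bvp}
\left\{
\begin{aligned}
v\cdot\nabla_x f&=Lf &&\text{in }\Omega\times\R^3,\\
f&=g &&\text{on }\Gamma_-:=\{(q,v)\in\partial\Omega\times\R^3:\ n(q)\cdot v<0\}.
\end{aligned}\right.
\end{equation}
Here $L=-\nu+K$ is the linearized collision operator for hard spheres, cutoff hard potentials, or cutoff Maxwellian molecules; see Section~\ref{sec:boltzmann}.

For the existence theory of stationary problems we refer to Guiraud \cite{guiraud70} and to Esposito, Guo, Kim, and Marra \cite{egkm13}. Pointwise bounds for first derivatives in domains with positively curved boundary were obtained by Chen, Hsia, and Kawagoe \cite{chk19,chk25} and by H.~Chen and Kim \cite{chenkim}, for more special cross-sections than ours. In small convex domains, Chen, Hsia, Kawagoe, and Su \cite{chks23} proved $W^{1,p}$ regularity for $p<2$, and for $p<3$ if the Gaussian curvature of the boundary is positive. They also showed that both ranges are optimal.

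Our hypothesis on the data is that of \cite{cchs22}.

\begin{assump}\label{assump:g}
For some $a>0$ and $C>0$, and all $(q_1,v),(q_2,v)\in\Gamma_-$,
\begin{equation}\label{eq:g}
|g(q_1,v)|\le Ce^{-a|v|^2},\qquad |g(q_1,v)-g(q_2,v)|\le C|q_1-q_2| .
\end{equation}
\end{assump}

We prove the following theorem.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded convex domain with $C^1$ boundary. Assume the angular cutoff condition \eqref{eq:cutoff} and Assumption~\ref{assump:g}. Then every solution $f\in L^2(\Omega\times\R^3)$ of \eqref{eq:bvp} belongs to $L^2_v(\R^3;H^{1-\epsilon}_x(\Omega))$ for all $0<\epsilon<1$.
\end{thm}

The main theorem of \cite{cchs22} is the case in which $\partial\Omega$ is $C^2$ with positive Gaussian curvature. Its proof expands $f$ by Picard iteration and applies an averaging lemma twice, with a zero extension in between. The resulting singular integrals are controlled by comparing $\Omega$ with balls. The curvature condition was first removed by Kawagoe \cite{kawagoe25}, for cross-sections of product form; he also treats soft potentials and the weakly nonlinear problem. His regularity proof combines an $L^2$--$L^\infty$ estimate, fractional Sobolev bounds for the transport operators, an averaging lemma proved by Fourier analysis, a zero extension lemma, and a bootstrap in the order of regularity. Our contribution is the proof. It keeps a short form of the $L^2$--$L^\infty$ estimate, and replaces averaging, extension, and the bootstrap in regularity by one energy estimate.

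To describe the argument we need some notation.

\begin{defi}\label{def:exit}
For an open convex set $D\subset\Omega$, a point $x\in D$, and $v\neq0$, let
\begin{align*}
\tau_D(x,v)&:=\inf\{t>0:\ x-tv\notin D\},\\
S_D\psi(x,v)&:=\int_0^{\tau_D(x,v)}e^{-\nu(v)t}\psi(x-tv,v)\,dt .
\end{align*}
We write $\tau:=\tau_\Omega$ and
\begin{equation*}
q(x,v):=x-\tau(x,v)v,\qquad Jg(x,v):=e^{-\nu(v)\tau(x,v)}g(q(x,v),v).
\end{equation*}
\end{defi}

In this notation, a solution of \eqref{eq:bvp} satisfies
\begin{equation}\label{eq:mild}
f=Jg+S_\Omega Kf .
\end{equation}
Fix $h\in\R^3$ and consider
\begin{equation}\label{eq:difference}
u_h(x,v):=f(x+h,v)-f(x,v),\qquad x\in\Omega_h:=\Omega\cap(\Omega-h).
\end{equation}
The theorem follows once the $L^2$ norm of $u_h$ is shown to be $O(|h|^s)$ for every $s<1$. Since $u_h$ solves the same equation as $f$ in the convex set $\Omega_h$, this is a question of stability. We need an estimate whose constant does not depend on the set.

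\begin{lem}\label{lem:energy}
There is a constant $C$, depending only on $L$ and $\diam\Omega$, such that for every open convex set $D\subset\Omega$ and every $u\in L^2(D\times\R^3)$,
\begin{equation*}
\|u\|_{L^2(D\times\R^3)}\le C\,\|u-S_DKu\|_{L^2(D\times\R^3)} .
\end{equation*}
\end{lem}

In $u_h-S_{\Omega_h}Ku_h$, the collision terms cancel up to the time when the first of the two backward trajectories from $x$ and $x+h$ leaves $\Omega$. What remains is a difference of boundary terms and the integral of $Kf$ over the rest of the longer trajectory. The next lemma controls this integral.

\begin{lem}\label{lem:bounded}
Under the hypotheses of Theorem~\ref{thm:main}, there is a constant $C$ such that $|Kf(x,v)|\le C(1+|v|)^{-1}$ for a.e.\ $(x,v)\in\Omega\times\R^3$.
\end{lem}

The individual tools are not new. Estimating differences by an energy inequality is Nirenberg's method \cite{nirenberg55}, and Agoshkov \cite{agoshkov84} used differences to measure the smoothness of solutions of transport equations. The Poincar\'e inequality along characteristics, on which our proof of Lemma~\ref{lem:energy} rests, is a standard companion of energy estimates in linear transport; see \cite{azeradbrull,eggerschlottbom14}. For the fixed domain $D=\Omega$, the operator $I-S_\Omega K$ is inverted in \cite{chk25,kawagoe25} by compactness and the Fredholm alternative. Lemma~\ref{lem:bounded} is an $L^2$--$L^\infty$ estimate in the tradition of Vidav \cite{vidav70} and Guo \cite{guo10}, and is closest to the one in \cite{kawagoe25}. We prove both lemmas in full. The only results of kinetic theory quoted in the proof are the classical properties of $L$ in Proposition~\ref{prop:classical}.

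Section~\ref{sec:boltzmann} fixes the setting, and Section~\ref{sec:collision} lists what we need about $L$. Lemma~\ref{lem:energy} is proved in Section~\ref{sec:energy}. Section~\ref{sec:geometry} contains two facts about convex domains. Lemma~\ref{lem:bounded} is proved in Section~\ref{sec:bounded}, and Theorem~\ref{thm:main} in Section~\ref{sec:translation}.

\section{Linearized Boltzmann equation}\label{sec:boltzmann}

The Boltzmann collision operator is
\begin{equation*}
Q(F,G)=\int_{\R^3}\int_0^{2\pi}\!\!\int_0^{\pi/2}\bigl(F(v')G(v_*')-F(v)G(v_*)\bigr)B(|v-v_*|,\theta)\,d\theta\,d\varphi\,dv_* .
\end{equation*}
Here $v'=v+((v_*-v)\cdot\alpha)\alpha$ and $v_*'=v+v_*-v'$, and the unit vector $\alpha$ has polar angle $\theta$ and azimuth $\varphi$ about the axis $v_*-v$. We impose Grad's angular cutoff condition
\begin{equation}\label{eq:cutoff}
0\le B(|v-v_*|,\theta)\le C|v-v_*|^\gamma\cos\theta\sin\theta,\qquad 0\le\gamma\le1 .
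\end{equation}
Linearization at the Maxwellian $M(v)=\pi^{-3/2}e^{-|v|^2}$ gives
\begin{equation*}
L\psi=M^{-1/2}\bigl(Q(M,M^{1/2}\psi)+Q(M^{1/2}\psi,M)\bigr)=-\nu(v)\psi+K\psi ,
\end{equation*}
where $\nu$ is the collision frequency and $K$ is an integral operator in $v$.

Solutions are understood as in \cite{cchs22}. Suppose that $f\in L^2(\Omega\times\R^3)$ satisfies the equation in \eqref{eq:bvp} in the sense of distributions. As $K$ is bounded on $L^2$ (Corollary~\ref{cor:collision}), $v\cdot\nabla_xf=-\nu f+Kf$ lies in $L^2(\Omega)$ for a.e.\ $v$. So $f$ has a representative that is absolutely continuous on almost every chord of $\Omega$ parallel to $v$, and the boundary condition prescribes its limit at the entry point. Solving the ordinary differential equation on each chord gives \eqref{eq:mild} almost everywhere. We use nothing about $f$ except \eqref{eq:mild} and $f\in L^2$.

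All functions are real-valued, and we write
\begin{equation*}
R:=\diam\Omega,\qquad \jv:=1+|v|,\qquad \hat v:=v/|v| .
\end{equation*}
Thus $\tau_D(x,v)\le R/|v|$. Constants $C$ may change from line to line, but never depend on $D$ or $h$. By Fubini's theorem, a bound valid for a.e.\ $(x,v)$ is valid at $(x-tv,v)$ for a.e.\ $(x,v,t)$, so such bounds may be integrated along trajectories.

\section{Basic properties of the collision operator}\label{sec:collision}

The bounds below go back to Grad \cite{grad63}; see also Caflisch \cite{caflisch80}. The sign of $L$ is the linearized $H$-theorem \cite[Section~7.1]{cip94}.

\begin{prop}\label{prop:classical}
Assume \eqref{eq:cutoff}. Then $K\psi(v)=\int_{\R^3}k(v,v_*)\psi(v_*)\,dv_*$ with a symmetric kernel $k$, and
\begin{equation}\label{eq:grad}
0\le\nu(v)\le C\jv,\qquad |k(v,v_*)|\le C\kappa(v-v_*),\qquad \kappa(z):=\frac{e^{-|z|^2/8}}{|z|}.
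\end{equation}
Moreover, $(-L\psi,\psi)_{L^2}\ge0$ whenever $\jv\psi\in L^2(\R^3)$.
\end{prop}

The last assertion needs no lower bound on $B$ other than $B\ge0$. Indeed, with $p=M^{-1/2}\psi$, the symmetries of a collision show that $(-L\psi,\psi)_{L^2}$ equals
\begin{equation*}
\frac14\int B\,M(v)M(v_*)\bigl(p(v')+p(v_*')-p(v)-p(v_*)\bigr)^2\,d\theta\,d\varphi\,dv_*\,dv .
\end{equation*}
This sign plays no role in \cite{cchs22}. On the other hand, we do not need the positive lower bound on $\nu$ that is used there.

\begin{cor}\label{cor:collision}
For $\psi\in L^2(\R^3)$,
\begin{equation}\label{eq:K}
\|K\psi\|_{L^2}+\|K\psi\|_{L^\infty}\le C\|\psi\|_{L^2}.
\end{equation}
If also $\jv\psi\in L^2(\R^3)$, then
\begin{equation}\label{eq:dissipation}
\|\jv^{-1}L\psi\|_{L^2}^2\le C\,(-L\psi,\psi)_{L^2}.
\end{equation}
\end{cor}

\begin{proof}
Since $\kappa\in L^1\cap L^2$, Young's convolution inequality gives \eqref{eq:K}. The operator $T:=-\jv^{-1}L\jv^{-1}$ is therefore bounded, symmetric, and nonnegative on $L^2$. Hence $T^2\le\|T\|\,T$ as quadratic forms. Evaluating both forms at $\jv\psi$ gives \eqref{eq:dissipation}.
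\end{proof}

\section{Energy estimate in a convex subdomain}\label{sec:energy}

In this section, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(D\times\R^3)$. We use the Poincar\'e inequality along characteristics in the form
\begin{equation}\label{eq:poincare}
\biggl\|\int_0^{\tau_D(\cdot,v)}|\psi(\cdot-tv)|\,dt\biggr\|_{L^2(D)}\le\frac{R}{|v|}\,\|\psi\|_{L^2(D)},\qquad \psi\in L^2(D).
\end{equation}
To verify it, put $\psi=0$ outside $D$, replace $\tau_D$ by $R/|v|$, and apply Minkowski's inequality. By \eqref{eq:dissipation}, the dissipation controls the derivative along characteristics, and by \eqref{eq:poincare} this derivative controls the function away from $v=0$. Small velocities contribute little, because $|v|^{-2}$ is locally integrable in $\R^3$.

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Put $w:=S_DKu$ and $\phi:=u-w$. It suffices to show that $\|w\|\le C\|\phi\|$.

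\smallskip
\noindent\underline{\textit{Step 1}}. Small velocities.
Since $\nu\ge0$, \eqref{eq:poincare} and \eqref{eq:K} give, for a.e.\ $v$,
\begin{equation*}
|v|\,\|w(\cdot,v)\|_{L^2(D)}\le R\,\|Ku(\cdot,v)\|_{L^2(D)}\le C\|u\| .
\end{equation*}
As $\int_{|v|<\delta}|v|^{-2}\,dv=4\pi\delta$, we can fix $\delta>0$, depending only on $L$ and $R$, such that
\begin{equation}\label{eq:slow}
\|\one_{|v|<\delta}\,w\|\le\tfrac12\|u\| .
\end{equation}
Also $\||v|w\|\le R\|Ku\|<\infty$. Hence $\jv w$, $Lw$, and $\phi$ belong to $L^2(D\times\R^3)$.

\smallskip
\noindent\underline{\textit{Step 2}}. The remaining velocities.
By the definition of $S_D$, for a.e.\ $v$ and on almost every chord of $D$ parallel to $v$, the function $w$ is absolutely continuous, vanishes at the entry point, and satisfies
\begin{equation}\label{eq:w}
v\cdot\nabla_xw=-\nu w+Ku=Lw+K\phi .
\end{equation}
The time integral of $w\,v\cdot\nabla_xw$ along the chord is half the square of the value of $w$ at the exit point, so it is nonnegative. Integrating over all chords and velocities, we get $(Lw+K\phi,w)\ge0$. Thus, by Corollary~\ref{cor:collision},
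\begin{equation*}
\|\jv^{-1}Lw\|^2\le C(-Lw,w)\le C(K\phi,w)\le C\|\phi\|\,\|w\| .
\end{equation*}
Now $w$ is the integral of \eqref{eq:w} from the entry point. So \eqref{eq:poincare} yields
\begin{equation}\label{eq:fast}
\|\one_{|v|\ge\delta}\,w\|\le R\,\bigl\|\one_{|v|\ge\delta}\,|v|^{-1}(Lw+K\phi)\bigr\|\le C\|\phi\|^{1/2}\|w\|^{1/2}+C\|\phi\| .
\end{equation}
The right side is at most $\frac14\|w\|+C\|\phi\|$. Adding \eqref{eq:slow} and \eqref{eq:fast}, and using $\|u\|\le\|w\|+\|\phi\|$, we obtain $\|w\|\le\frac34\|w\|+C\|\phi\|$. The lemma follows.
\end{proof}

\section{Two geometric properties of convex domains}\label{sec:geometry}

For $x\in\Omega$ and $v\ne0$, let
\begin{equation*}
N(x,v):=-n(q(x,v))\cdot\hat v .
\end{equation*}
This number depends on $v$ only through $\hat v$. The open convex set $\Omega$ lies strictly on one side of each tangent plane, so $0<N\le1$. Up to constants, the first property is an estimate from \cite{chk19}.

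\begin{prop}\label{prop:exit}
If $x,y\in\Omega$, $v\neq0$, and $\tau(x,v)\le\tau(y,v)$, then
\begin{equation*}
|v|\bigl(\tau(y,v)-\tau(x,v)\bigr)\le\frac{|x-y|}{N(x,v)},\qquad |q(y,v)-q(x,v)|\le\frac{2|x-y|}{N(x,v)} .
\end{equation*}
\end{prop}

\begin{proof}
By convexity, the vector
\begin{equation*}
q(y,v)-q(x,v)=(y-x)-\bigl(\tau(y,v)-\tau(x,v)\bigr)v
\end{equation*}
has nonpositive inner product with $n(q(x,v))$. This gives the first inequality. The second then follows from the triangle inequality.
\end{proof}

\begin{prop}\label{prop:grazing}
For $0<s<1$, we have $\displaystyle\int_{\Sph}\int_\Omega N(x,\omega)^{-2s}\,dx\,d\omega<\infty$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the surface measure on $\partial\Omega$. For fixed $\omega$, write $x=z+r\omega$ with $z=q(x,\omega)$. Then $0<r\le R$, $N(x,\omega)=|n(z)\cdot\omega|$, and $dx=|n(z)\cdot\omega|\,dr\,d\Sigma(z)$. The integral is therefore at most
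\begin{equation*}
R\int_{\partial\Omega}\int_{n(z)\cdot\omega<0}|n(z)\cdot\omega|^{1-2s}\,d\omega\,d\Sigma(z)=\frac{\pi R\,\Sigma(\partial\Omega)}{1-s}. \qedhere
\end{equation*}
\end{proof}

\section{Boundedness of the collision term}\label{sec:bounded}

From now on, $f$ is a solution as in Theorem~\ref{thm:main}. Constants may also depend on $g$ and on the $L^2$ norm of $f$.

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Let $m(x):=\|Kf(x,\cdot)\|_{L^\infty(\R^3)}$ for $x\in\Omega$, and $m:=0$ elsewhere. By \eqref{eq:K}, $m^2\in L^1(\R^3)$. Since $|v|e^{-a|v|^2}$ is bounded, \eqref{eq:mild} and the substitution $r=t|v|$ give
\begin{equation}\label{eq:A}
|f(x,v)|\le\frac{A(x,\hat v)}{|v|},\qquad A(x,\omega):=C+\int_0^Rm(x-r\omega)\,dr .
\end{equation}
We insert this in $Kf$ and use \eqref{eq:grad} and the Cauchy--Schwarz inequality. In polar coordinates $v_*=\rho\omega$ we have $|v-v_*|\ge\bigl||v|-\rho\bigr|$, and so
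\begin{align*}
|Kf(x,v)|^2&\le C\int_{\R^3}\frac{e^{-|v-v_*|^2/8}}{|v-v_*|^2}\,dv_*\int_{\R^3}e^{-|v-v_*|^2/8}\,\frac{A(x,\hat v_*)^2}{|v_*|^2}\,dv_*\\
&\le C\int_0^\infty e^{-(|v|-\rho)^2/8}\,d\rho\int_{\Sph}A(x,\omega)^2\,d\omega .
\end{align*}
The integral in $\rho$ is bounded uniformly in $v$. By the Cauchy--Schwarz inequality in $r$, it follows that for a.e.\ $x\in\Omega$,
\begin{equation}\label{eq:m}
m(x)^2\le C+C\int_{\Sph}\int_0^Rm(x-r\omega)^2\,dr\,d\omega=C+C\int_{|z|<R}\frac{m(x-z)^2}{|z|^2}\,dz .
\end{equation}
The kernel $\one_{|z|<R}|z|^{-2}$ belongs to $L^{4/3}(\R^3)$, and $\Omega$ is bounded. By Young's inequality, \eqref{eq:m} improves $m^2\in L^1$ successively to $L^{4/3}$, $L^2$, $L^4$, and $L^\infty$. Thus $|Kf|\le C$.

Now \eqref{eq:A} gives $|f(x,v)|\le C/|v|$. The function $\kappa$ is radial and integrable, and the mean of $|v-z|^{-1}$ over the sphere $|z|=\rho$ equals $1/\max\{|v|,\rho\}$ (Newton's theorem). Hence
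\begin{equation*}
|Kf(x,v)|\le C\int_{\R^3}\frac{\kappa(z)}{|v-z|}\,dz\le\frac{C}{|v|} .
\end{equation*}
The two bounds together give $|Kf|\le C\jv^{-1}$.
\end{proof}

\section{Regularity via translations}\label{sec:translation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s:=1-\epsilon/2$. For $h\in\R^3$ with $\Omega_h\ne\emptyset$, let $u_h$ be as in \eqref{eq:difference}, and put $\phi_h:=u_h-S_{\Omega_h}Ku_h$. Write $y=x+h$, so that
\begin{equation*}
\tau_{\Omega_h}(x,v)=\min\{\tau(x,v),\tau(y,v)\}.
\end{equation*}

Suppose first that $\tau(x,v)\le\tau(y,v)$. Subtracting \eqref{eq:mild} at $(x,v)$ from \eqref{eq:mild} at $(y,v)$, we find
\begin{equation*}
\phi_h(x,v)=Jg(y,v)-Jg(x,v)+\int_{\tau(x,v)}^{\tau(y,v)}e^{-\nu(v)t}Kf(y-tv,v)\,dt .
\end{equation*}
The function $t\mapsto e^{-\nu(v)t}$ has Lipschitz constant $\nu(v)$ on $[0,\infty)$, and $\nu(v)e^{-a|v|^2}\le C\jv^{-1}$. So \eqref{eq:g}, Lemma~\ref{lem:bounded}, and Proposition~\ref{prop:exit} give
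\begin{equation}\label{eq:defect}
\begin{split}
|\phi_h(x,v)|&\le\bigl|g(q(y,v),v)-g(q(x,v),v)\bigr|+\frac{C}{\jv}\bigl(\tau(y,v)-\tau(x,v)\bigr)\\
&\le C\min\Bigl\{e^{-a|v|^2},\frac{|h|}{N(x,v)}\Bigr\}+\frac{C}{|v|\jv}\min\Bigl\{R,\frac{|h|}{N(x,v)}\Bigr\}\\
&\le\frac{C_s}{|v|\jv}\,\frac{|h|^s}{N(x,v)^s}.
\end{split}
\end{equation}
The last line uses $\min\{b,c\}\le b^{1-s}c^s$. If instead $\tau(y,v)<\tau(x,v)$, we exchange $x$ and $y$ and obtain the same bound with $N(y,v)$ in place of $N(x,v)$.

We square these bounds and integrate, with $v=\rho\omega$. By Lemma~\ref{lem:energy} with $D=\Omega_h$, and by Proposition~\ref{prop:grazing},
\begin{equation}\label{eq:translation}
\begin{split}
\|u_h\|^2_{L^2(\Omega_h\times\R^3)}&\le C\|\phi_h\|^2_{L^2(\Omega_h\times\R^3)}\\
&\le C_s|h|^{2s}\int_0^\infty\frac{d\rho}{(1+\rho)^2}\int_{\Sph}\int_\Omega\frac{dx\,d\omega}{N(x,\omega)^{2s}}\le C_s|h|^{2s}.
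\end{split}
\end{equation}
Finally, $\Omega_h$ is empty for $|h|>R$. The substitution $y=x+h$ in Definition~\ref{def:sobolev} therefore gives
\begin{equation*}
[f]_{1-\epsilon}^2=\int_{|h|\le R}\frac{\|u_h\|^2_{L^2(\Omega_h\times\R^3)}}{|h|^{5-2\epsilon}}\,dh\le C_s\int_{|h|\le R}\frac{dh}{|h|^{3-\epsilon}}<\infty . \qedhere
\end{equation*}
\end{proof}

\begin{rmk}
Curvature becomes relevant at the endpoint $\epsilon=0$. If $\partial\Omega$ is $C^2$ with positive Gaussian curvature, the chord entering at $z$ in the direction $\omega$ has length at most $C|n(z)\cdot\omega|$; see \cite[Proposition~5.9]{cchs22}. The change of variables in Proposition~\ref{prop:grazing} then gives $\int_\Omega N(x,\omega)^{-2}\,dx\le C$ for every $\omega$. Suppose in addition that $g(\cdot,v)$ has Lipschitz constant at most $\ell(v)$, with $\ell\in L^2(\R^3)$. Then the right side of the first line of \eqref{eq:defect} is at most
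\begin{equation*}
C\Bigl(\ell(v)+\frac1{|v|\jv}\Bigr)\frac{|h|}{N(x,v)} .
\end{equation*}
Hence $\|u_h\|_{L^2(\Omega_h\times\R^3)}\le C|h|$, and so $\nabla_xf\in L^2(\Omega\times\R^3)$.
\end{rmk}

\end{document}
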